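# Exact spin wave amplitude and dynamic scaling in the hierarchical Heisenberg ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We prove that the amplitude of the spin wave frequency, measured in units of the critical line width, is universal for the three-dimensional hierarchical version of the classical Heisenberg ferromagnet, and we find it in closed form. The proof starts from the microscopic precession equations and uses neither mode-coupling theory nor any scaling hypothesis. Dynamic scaling at $T_c$ with $z=5/2$ is part of the result.

&nbsp;

Much less is known with certainty about the dynamic critical amplitudes of isotropic ferromagnets than about the static ones. If the line width at $T_c$ is $Fq^z$, the spin wave frequency below $T_c$ is expected to take the form

$$\omega_q=Fq^z\,\hat b\sqrt x\,,\qquad x=1/q\xi\,.\tag{1}$$

Schinz and Schwabl [1] argued that $\hat b$ is universal and expressed it through static ratios. They assumed both mode-coupling (MC) theory [2] and the dynamic scaling hypothesis [3]. The expansion about six dimensions [4] and the functional renormalisation group [5] support dynamic scaling, but in three dimensions they also involve uncontrolled approximations.

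Here we remove both assumptions, at the price of replacing the plane waves in the exchange energy by Haar waves. This gives Dyson's hierarchical model [6], which keeps the spin algebra, the dispersion $Jq^2$ and a non-Gaussian critical point. Its statics [7] and purely relaxational dynamics on hierarchical lattices [8] have been studied before, and nested couplings of this kind are known to be integrable [9]. We know of no earlier treatment of its critical precession dynamics.

We start from identical cells of unit volume. A cell contains finitely many classical spins of arbitrary fixed lengths, with arbitrary isotropic ferromagnetic pair couplings $H_{\rm cell}$. Cells are the blocks of level 0, and $p\ge2$ blocks of level $n-1$ form a block of level $n$. For $p=8$ the blocks are cubes. With $S_B$ the total spin vector of the block $B$, the Hamiltonian of $p^N$ cells is

$$H=\sum H_{\rm cell}-\frac12\sum_{n=1}^N J_n\sum_{B\text{ of level }n}S_B^2\,,\tag{2}$$

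$$J_n=(\varepsilon_n-\varepsilon_{n+1})p^{-n},\qquad \varepsilon_n=Jq_n^2,\qquad q_n^3/6\pi^2=p^{1/2-n}.$$

Each spin obeys $\dot S=-S\times\partial H/\partial S$, and averages are canonical ($k_B=1$).

A Haar mode of level $n$ is a sum $\psi=\sum_if_iS_i$ over the cells of one level-$n$ block, with $f$ constant on its $p$ sub-blocks, $\sum f_i=0$ and $\sum f_i^2=1$. Up to single-cell terms, the exchange energy in (2) is the sum of $\frac12\varepsilon_n\psi^2$ over an orthonormal set of modes. The wave number $q_n$ is fixed by counting modes. We abbreviate

$$a=\tfrac23,\qquad \lambda^2=\frac{J_{n+1}}{J_n}=p^{-1-a},\qquad \gamma=p^2\lambda^2=p^{1-a},\qquad K=\frac p{\gamma-1}\,.$$

We write $S_k$ for the total spin of the level-$k$ block containing a chosen cell of the mode, $m_k=p^{-k}S_k$, and $M^2=\lim_N\langle m_N^2\rangle$. Further, $\|X\|_j=\langle|X|^j\rangle^{1/j}$. Constants $C$ depend only on $p$.

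Our result is the following. There is a temperature $0<T_c<\infty$, with $M>0$ for $T<T_c$ and $M=0$ at $T_c$, such that:

(i) At $T_c$ let $n\to\infty$ and $N-n\to\infty$. The root mean square line width $\Gamma_n=\|\dot\psi\|_2/\|\psi\|_2$ satisfies $\Gamma_n/q_n^{5/2}\to F=\sqrt{T_cJ}/\hat b$, where

$$\hat b^{-2}=\frac{1-p^{-2/3}}{3\pi^2\sqrt p}\left[\frac{p}{p^{1/3}-1}-\frac1{1-p^{-5/3}}\right].\tag{3}$$

At fixed $\theta=Fq_n^{5/2}t$, the relaxation function $\langle\psi(t)\cdot\psi(0)\rangle/\langle\psi^2\rangle$ converges to a function $\Phi(\theta)=1-\theta^2/2+O(\theta^4)$.

(ii) Let $T<T_c$, $\xi=T_c/JM^2$ and $x=1/q_n\xi\ge1$. Let $R(t)$ denote precession about the total spin with the frequency (1), where $z=5/2$ and $\hat b$ is given by (3). Let $\psi_\perp$ be the part of $\psi$ transverse to the total spin. Then for $N\to\infty$

$$\|\psi(t)-R(t)\psi(0)\|_2\le \frac{C\,\omega_q|t|}{\sqrt x}\sqrt{\frac T{\varepsilon_n}}\,,\qquad \left|\frac{\varepsilon_n\langle\psi_\perp^2\rangle}{2T}-1\right|\le\frac C{\sqrt x}\,.\tag{4}$$

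Thus the spin waves become sharp for large $x$, uniformly in $T<T_c$. Their amplitude $\hat b$ is independent of $J$, of $T$, of the spin lengths and of the couplings in the cell. The second part of (4) shows that the stiffness is $JM^2$, so $\xi$ is the transverse correlation length up to the factor $T_c/T$.

We first solve the equations of motion and derive a sum rule. We then establish the static facts needed to evaluate them, and finally compare (3) with MC theory.

All terms of (2) Poisson-commute, because two blocks are nested or disjoint and each term is rotation invariant. The term $S_B^2$ generates a rigid rotation of $B$ about $S_B$. The cell terms and the levels below $n$ therefore leave $\psi$ fixed. Applying the other flows in increasing order gives, as in Ref. [9],

$$\psi(t)=R_N\cdots R_n\,\psi(0),\qquad \dot\psi=\psi\times h,\qquad h=\sum_{k=n}^N(\varepsilon_k-\varepsilon_{k+1})\,m_k\,,\tag{5}$$

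where $R_k$ rotates about $S_k(0)$ by the angle $-J_k|S_k|t$.

For the second moment [10] we use $\langle\dot A^2\rangle=T\langle\{A,\{A,H\}\}\rangle$, which follows by partial integration. A component of $\psi$ generates a rotation of cell $i$ by an angle proportional to $f_i$. Summed over the three components, level $k\ge n$ contributes $J_k\sum_{ij}(f_i-f_j)^2\,S_i\cdot S_j$ to the double bracket, the sum running over its block. Since all cells are equivalent, we obtain

$$\langle\dot\psi^2\rangle=2T\sum_{k=n}^NJ_k\left(\chi_k-\langle\psi^2\rangle\right),\qquad \langle\psi^2\rangle=\frac{p\chi_{n-1}-\chi_n}{p-1}\,,\tag{6}$$

with $\chi_k=p^{-k}\langle S_k^2\rangle$. The second equation is Parseval's identity for the $p$ sub-blocks.

We turn to the statics. Put $s_k=(J_k/T)^{1/2}S_k$, so that $s_k^2=\beta_km_k^2$ with $\beta_k=J_kp^{2k}/T\propto\gamma^k$. Let $\mu_n$ be the distribution of $s_n$ in an isolated block. To construct it, take $s=\lambda(s^1+\dots+s^p)$ with the $s^\alpha$ drawn independently from $\mu_{n-1}$, and reweight by $e^{\tau s^2/2}$. Calling the normalised result $\mu_{n,\tau}$, we have $\mu_n=\mu_{n,1}$. Its generating function $Z=e^u=\langle e^{\varphi\cdot s}\rangle$ depends on $r=|\varphi|$ and obeys

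$$u_{n,0}(r)=p\,u_{n-1,1}(\lambda r),\qquad \partial_\tau u=\tfrac12\left(u''+2u'/r+u'^2-3\kappa\right),\tag{7}$$

where $\kappa=u''(0)=\langle s^2\rangle/3$. We omit the index $\tau$ when it equals 1.

The Lee–Yang theorem [11] states that, for a classical Heisenberg ferromagnet, this generating function has only imaginary zeros $r=\pm i\rho_j$. Being even and of exponential type, it equals $\prod_j(1+r^2/\rho_j^2)$. Hence

$$|Z|\le e^{\kappa|r|^2/2},\qquad u=\tfrac12\kappa r^2-gr^4+wr^6-\dots,\qquad g>0,\quad 0<w\le g^{3/2}.\tag{8}$$

Eq. (7) gives

$$\partial_\tau\kappa=\kappa^2-20g,\qquad \partial_\tau g=4\kappa g-21w\,,\tag{9}$$

and direct differentiation gives $\partial_\tau\kappa={\rm Var}(s^2)/6\ge0$.

We also need a Gaussian bound, in the spirit of Ref. [12], on the differences $y_\alpha=\lambda s^\alpha-s/p$. For any $\tau>0$, any field $\varphi_0$ coupled to $s$, and any vectors $e_\alpha$,

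$$\Big\langle\exp\sum_\alpha e_\alpha\cdot y_\alpha\Big\rangle\le\exp\sum_\alpha\frac{e_\alpha^2}{2p\tau}\,.\tag{10}$$

Since $\sum y_\alpha=0$, we may assume $\sum e_\alpha=0$. Write

$$e^{\tau s^2/2+\varphi_0\cdot s}\propto\int d^3\varphi\;e^{-(\varphi-\varphi_0)^2/2\tau+\varphi\cdot s},\qquad Y(\varphi)=e^{-(\varphi-\varphi_0)^2/2p\tau}Z_{n-1}(\lambda\varphi).$$

The left side of (10) is then the right side times $\int\prod_\alpha Y(\varphi+e_\alpha)\big/\int Y^p$. This ratio is at most 1 by Hölder's inequality. In the full system, fixing the spins outside a block only adds a field and increases $\tau$. So (10) holds there with $\tau=1$, at every level and temperature. Because $\psi$ is a combination of the $y_\alpha$, it follows that

$$\|\psi\|_4\le C\sqrt{T/\varepsilon_n}\,.\tag{11}$$

Next we locate $T_c$ by a variant of Dyson's argument [6]. The integral over $\varphi$ shows that each sub-block sees a mixture of uniform fields. A field reweights $|s^\alpha|$ by an increasing function, so $\langle(s^\alpha)^2\rangle\ge3\kappa_{n-1}$. We insert this and (10) into the identity $s^2=p\lambda^2\sum(s^\alpha)^2-p\sum y_\alpha^2$. We also integrate $\partial_\tau\kappa\le\kappa^2$ from $\kappa_{n,0}=p^{-a}\kappa_{n-1}$. The results are

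$$\kappa_{n,\tau}\ge\gamma\kappa_{n-1}-p/\tau\,,\qquad 1/\kappa_n\ge p^a/\kappa_{n-1}-1\,.\tag{12}$$

By the first inequality the bounded sequence $\gamma^{-n}(\kappa_n-K)$ is nondecreasing. Hence $M^2=\lim3\kappa_n/\beta_n$ exists, and $M>0$ exactly when some $\kappa_n>K$. By the second, $\kappa_n\to0$ as soon as some $\kappa_n<p^a-1$.

These two conditions define disjoint open sets of temperatures. The first contains all low and the second all high temperatures, because $\kappa_0=J_0\langle S_{\rm cell}^2\rangle/3T$ and ferromagnetic pair correlations are nonnegative. Let $T_c$ be the largest temperature below which $M$ is always positive. It belongs to neither set, so

$$p^a-1\le\kappa_n\le K\qquad\text{for all }n\text{ at }T_c\,.\tag{13}$$

To show that $\mu_n$ converges at $T_c$ we use Matano's method [13], with the following Sturm theorem [14]. Let $U$ be a smooth radial solution of $\partial_\tau U=\frac12\Delta U+QU$ in a ball, with $Q$ radial and bounded and $U\ne0$ on the boundary. Then the number of sign changes of $U$ in $r$ is finite and nonincreasing in $\tau$. It drops strictly across any $\tau$ at which $U$ vanishes at the centre. Since sign changes survive small perturbations, the drop has already occurred at that value of $\tau$.

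For two solutions $u,\tilde u$ of the differential equation (7), put $v=(\tilde u'-u')/r$ and $D=(u'+\tilde u')/2$. Then

$$\partial_\tau v=\tfrac12\left(v''+4v'/r\right)+Dv'+(D'+D/r)\,v\,,\tag{14}$$

and $U=v\,e^{(u+\tilde u)/2}$ obeys an equation of the above type in five dimensions.

Choose $u=u_{n,\tau}$ and $\tilde u=u_{n+1,\tau}$, and call the result $v_n$. It is defined for all real $\tau$, since the supports are bounded. For $r\to\infty$, $u'$ tends to the radius of the support, locally uniformly in $\tau$. That radius grows by $\sqrt\gamma$ per level, so $v_n>0$ for large $r$ and the theorem applies. Moreover $v_{n+1}(r,0)=p\lambda^2v_n(\lambda r,1)$, so the number of sign changes never increases along the whole sequence.

This number can drop only finitely often. Hence $v_n(0,\tau)=\kappa_{n+1,\tau}-\kappa_{n,\tau}$ has one sign for all large $n$ and all $\tau\in[0,1]$. By (13), $\kappa_{n,\tau}$ converges for each such $\tau$.

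By (7), (8) and (13), the functions $Z_{n,\tau}(r)$ are locally bounded and equicontinuous in $\tau$ and complex $r$. Their subsequential limits again satisfy the differential equation. For two such limits $v(0,\tau)\equiv0$, as just shown. If $c(\tau)r^{2j}$, $j\ge1$, were the first Taylor term of $v$ not vanishing identically, the order $r^{2j-2}$ of (14) would give $j(2j+3)c=0$. So the limits coincide, and $\mu_n$ converges together with all its moments.

The limit is not Gaussian. Otherwise $g_{n,\tau}\to0$, and (9) would give $\int_0^1\kappa\,d\tau\to a\ln p$. Then $g_{n+1}/g_n\to p\lambda^4p^{4a}=p^{1/3}>1$, a contradiction.

We now pass from isolated blocks to the full system at $T_c$. From

$$s_{k-1}=\gamma^{-1/2}s_k+y_\alpha/\lambda\,,\tag{15}$$

with (10) for $y_\alpha$ and (8) for $s_N$, every moment of $s_k$ is bounded uniformly in $k$ and $N$. Let $\zeta_k$ be $s_k$ plus an independent standard Gaussian vector, and put $\varphi_k=\sum_{l\ge k}\lambda^{l-k}\zeta_l$. These variables also have bounded moments.

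Conditioning on $\zeta_{k+1},\dots,\zeta_N$ cancels the quadratic couplings above the level-$k$ block. What remains is an isolated block in the field $\lambda\varphi_{k+1}$. Thus $\varphi_N,\varphi_{N-1},\dots$ is a Markov chain with transition density

$$P_k(\varphi,\varphi')=\int\frac{d\mu_k(s)\,e^{\lambda\varphi\cdot s}}{Z_k(\lambda\varphi)}\;\frac{e^{-(\varphi'-\lambda\varphi-s)^2/2}}{(2\pi)^{3/2}}\,.\tag{16}$$

For $k\to\infty$ this converges locally uniformly to a positive continuous transition density $P$.

Any sequence with $n\to\infty$ and $N-n\to\infty$ has a subsequence on which the law of each $\varphi_{n+j}$ has a limit $\pi_j$. The $\pi_j$ are tight and satisfy $\pi_{j+1}P=\pi_j$. A limit point $\pi_*$ of their Cesàro means is therefore invariant. Doob's theorem [15] states that, given an invariant probability and a positive transition density, $P^j(\varphi,\cdot)\to\pi_*$ in total variation for every $\varphi$. The distance is continuous in $\varphi$ and nonincreasing in $j$, so the convergence is uniform on compact sets. Tightness then gives $\pi_0=\lim_j\pi_jP^j=\pi_*$. Hence the law of $\varphi_n$ converges, however the limit is taken.

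For fixed $j$, consider $\varphi_{n+j+1}$ together with the level-$(n-1)$ block spins inside the level-$(n+j)$ block. Their joint law is the product of the law of $\varphi_{n+j+1}$ and copies of $\mu_{n-1}$, multiplied by a positive weight. Up to normalisation this weight converges locally uniformly. Being tight, the joint law converges. In particular, all $\langle s_{n+j}^2\rangle$ with $j\ge-1$ tend to one limit, which is positive by (13).

Statement (i) now follows. Since $J_k\chi_k=Tp^{-k}\langle s_k^2\rangle$, dominated convergence gives

$$\sum_{k\ge n}\frac{J_k\chi_k}{J_n\chi_n}\to\frac p{p-1}\,,\qquad\frac{\langle\psi^2\rangle}{\chi_n}\to\frac{\gamma-1}{p-1}\,.$$

The unknown value of $\lim\langle s_n^2\rangle$ cancels from (6), leaving

$$\frac{\Gamma_n^2}{T_cJ_n}\to2\left[\frac p{\gamma-1}-\frac1{1-\lambda^2}\right].\tag{17}$$

This cancellation is the source of universality. With $J_n=(1-p^{-a})Jq_n^5/6\pi^2\sqrt p$, Eq. (17) is (3).

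For the line shape, note that the angle of $R_k$ in (5) has modulus $\lambda^{k-n}|s_k|\sqrt{T_cJ_n}\,|t|$. Omitting all factors with $k>n+j$ therefore changes the relaxation function by at most $C|\theta|\lambda^j$. What remains is the average of a continuous, quadratically bounded function of finitely many block spins, whose law converges. Hence $\Phi$ exists. Differentiating (5) once more and using the moment bounds gives $\|\ddot\psi\|_2\le C\,T_cJ_n\|\psi\|_2$ in this limit. The fourth frequency moment thus stays bounded, and $\Phi=1-\theta^2/2+O(\theta^4)$.

For statement (ii) let $T<T_c$. We first show that $|m_N|\to M$ in probability. Under $\mu_{N,\tau}$ we have $\partial_\tau\langle m^2\rangle=\frac12\beta_N{\rm Var}(m^2)$, and $m$ is bounded. So the variance is $O(1/\beta_N)$ at some $\tau_N\in[\frac12,1]$. By (12), $\gamma\kappa_{N-1}-2p\le\kappa_{N,\tau_N}\le\kappa_N$, and hence $m^2$ concentrates at $M^2$ for this $\tau_N$. Raising $\tau$ to 1 increases $m^2$ stochastically, while its mean still tends to $M^2$. The concentration therefore persists.

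Eqs. (10) and (15) give $\|m_k-m_N\|_4\le C\beta_n^{-1/2}$ for $k\ge n$, and the definitions give $M^2\beta_n\ge x$. Let $\hat e$ be the conserved direction of the total spin. Then, for $N\to\infty$,

$$\|m_k-M\hat e\|_4\le\frac{CM}{\sqrt x}\,,\qquad\|h-M\varepsilon_n\hat e\|_4\le\frac{CM\varepsilon_n}{\sqrt x}\,.\tag{18}$$

By stationarity this holds at all times. The precession frequency is

$$M\varepsilon_n=\sqrt{T_cJ}\;q_n^{5/2}\sqrt x=Fq_n^{5/2}\,\hat b\sqrt x\,,$$

which is (1). We integrate $\dot\psi=\psi\times h$ in the frame rotating with $R(t)$ and apply Hölder's inequality with (11) and (18). This gives the first part of (4).

The same bounds, inserted in (6) and in (5) respectively, give

$$\langle\dot\psi^2\rangle=2T\varepsilon_nM^2\left[1+O(x^{-1/2})\right],\qquad \|\dot\psi\|_2=M\varepsilon_n\left[\|\psi_\perp\|_2+O\big(\sqrt{T/\varepsilon_nx}\,\big)\right].$$

Comparing the two yields the second part of (4) and completes the proof.

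The exact result allows a test of MC theory. Summing geometric series, (17) can be written asymptotically as

$$\Gamma_n^2=\sum_{k>n}V_{nk}\,,\qquad V_{nk}=2T_c(p-1)p^{-k}(\varepsilon_n-\varepsilon_k)^2/\varepsilon_k\,.\tag{19}$$

In MC theory one inserts $h=\sum_{k>n}(\varepsilon_n-\varepsilon_k)(m_{k-1}-m_k)$ into (5) and factorises, using Ornstein–Zernike statics and Lorentzian lines. This gives $\Gamma_n=\sum_kV_{nk}/(\Gamma_n+\Gamma_k)$, so each term of (19) is divided by $1+\lambda^{k-n}$. If the Lorentzian rate is taken as an estimate of our line width, the MC amplitude is about 4% too large (Table I).

*Table I. The amplitude $\hat b$ of the hierarchical model. For $p=8$ the exact value is $\pi(31\sqrt2/27)^{1/2}$.*

| | $p=2$ | $p=8$ |
|---|---|---|
| Exact, Eq. (3) | 4.26 | 4.00 |
| Lorentzian MC theory | 4.44 | 4.14 |

With Ornstein–Zernike statics, the static ratios in the formula of Ref. [1] only convert between the transverse and longitudinal correlation lengths. In our variable $x$, the MC amplitude of the short-range model is therefore $2\pi^2/5.13=3.85$.

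The effect of the hierarchical geometry can be checked on a translation invariant chain with couplings decaying as $|i-j|^{-1-\sigma}$, $0<\sigma<1$. For this comparison alone, we assume that the critical correlations behave as $|i-j|^{\sigma-1}$ and their Fourier transform as $q^{-\sigma}$. The second moment sum rule then gives $\Gamma_q^2\simeq\pi T_cq\,\varepsilon_q/2I_1I_2$. Here $\varepsilon_q$ is the exchange dispersion, $I_1=\int_0^\infty r^{\sigma-1}\cos r\,dr$ and $I_2=\int_0^\infty r^{-1-\sigma}(1-\cos r)\,dr$. Evaluating the integrals,

$$\Gamma_q^2\simeq\sigma\tan(\pi\sigma/2)\;T_c\,q\,\varepsilon_q\,.\tag{20}$$

At $\sigma=a=2/3$ the coefficient is 1.15. Eq. (17), with the one-dimensional mode count $q_n/\pi=p^{1/2-n}$, gives 1.04 for $p=2$ and 1.18 for $p=8$.

This agreement suggests, but does not prove, that (3) is a good estimate beyond the hierarchical model. Our proof covers neither quantum spins nor the translation invariant short-range Hamiltonian, whose second moment is dominated by microscopic frequencies. For that model a proof of universality remains open. For the Hamiltonians (2), the universality asserted in Ref. [1] holds exactly.

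**References**

[1] H. Schinz and F. Schwabl, *Spin wave frequency and critical dynamics of ferromagnets below $T_c$*, arXiv preprint (1994).

[2] E. Frey and F. Schwabl, Z. Phys. B **71**, 355 (1988); Adv. Phys. **43**, 577 (1994).

[3] B. I. Halperin and P. C. Hohenberg, Phys. Rev. **177**, 952 (1969).

[4] S. Ma and G. F. Mazenko, Phys. Rev. B **11**, 4077 (1975); V. Dohm, Solid State Commun. **20**, 657 (1976).

[5] D. Tarasevych and P. Kopietz, arXiv:2111.07621.

[6] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).

[7] P. M. Bleher and Ya. G. Sinai, Commun. Math. Phys. **33**, 23 (1973); P. M. Bleher and P. Major, Ann. Probab. **15**, 431 (1987); H. Koch and P. Wittwer, Commun. Math. Phys. **164**, 627 (1994). Lee–Yang bounds were applied to the critical flow by T. Hara, T. Hattori and H. Watanabe, Commun. Math. Phys. **220**, 13 (2001).

[8] C. Monthus, arXiv:1601.05643; R. Bauerschmidt and T. Bodineau, arXiv:1809.02075.

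[9] M. Ameduri, B. Gerganov and R. A. Klemm, arXiv:cond-mat/0502323; R. Steinigeweg and H.-J. Schmidt, arXiv:math-ph/0504009.

[10] P. G. de Gennes, J. Phys. Chem. Solids **4**, 223 (1958).

[11] T. Asano, Phys. Rev. Lett. **24**, 1409 (1970); F. Dunlop and C. M. Newman, Commun. Math. Phys. **44**, 223 (1975). For the consequences (8), see C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[12] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[13] H. Matano, J. Math. Kyoto Univ. **18**, 221 (1978).

[14] X.-Y. Chen and P. Poláčik, J. Reine Angew. Math. **472**, 17 (1996); P. Quittner and Ph. Souplet, *Superlinear Parabolic Problems* (Birkhäuser, 2007), Sec. 52.

[15] J. L. Doob, Trans. Amer. Math. Soc. **63**, 393 (1948); A. Kulik and M. Scheutzow, Rend. Lincei Mat. Appl. **26**, 83 (2015).
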